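# Barvinok's estimate for contingency tables, by differentiating an inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barvinok's theorem on weighted contingency tables, with the same estimator, approximation factor and polynomial running time. The inequalities are proved from scratch, without the van der Waerden or Bregman theorems. The upper bound says that a polynomial with nonnegative coefficients dominates each of its terms. The lower bound follows by differentiating one inequality $N$ times. The estimator is an explicit multiple of the volume of a convex body.

## 1. The theorem

For vectors or matrices, write $y^\beta=\prod y_j^{\beta_j}$, $\beta!=\prod\beta_j!$ and $|\beta|=\sum\beta_j$, with $0^0=1$. Inequalities between arrays are entrywise. AM–GM denotes the weighted arithmetic–geometric mean inequality.

Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be positive integer vectors with $|R|=|C|=N$. Let $W=(w_{ij})\ge0$, and put
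$$T=\sum_D W^D,$$
where $D$ runs over the nonnegative integer matrices with row sums $R$ and column sums $C$.

For an $m\times n$ matrix $\gamma$, let $A(\gamma)$ be the $N\times N$ block matrix whose $(i,j)$ block has size $r_i\times c_j$ and all entries equal to $w_{ij}\gamma_{ij}$. For a nonnegative $N\times N$ matrix $A$, define $\sigma(A)$ by
$$\sigma(A)^{1/N}=\inf\Big\{\tfrac1N\,u^{\mathsf T}Av:\ u,v>0,\ \prod_k u_k=\prod_l v_l=1\Big\}.\tag{1}$$

This is Barvinok's function $\sigma$. He writes a positive matrix as $a_{kl}=b_{kl}\xi_k\eta_l$, with $(b_{kl})$ doubly stochastic and $\xi,\eta>0$, and sets $\sigma(A)=\prod_k\xi_k\eta_k$. For any matrix of this form, AM–GM with weights $b_{kl}/N$ gives $u^{\mathsf T}Av/N\ge(\prod_k\xi_k\eta_k)^{1/N}$ in (1). Equality holds for $u_k\propto1/\xi_k$ and $v_l\propto1/\eta_l$.

Now take the $\gamma_{ij}$ to be independent standard exponential variables, and put
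$$T'=\frac{N!}{N^N}\,\frac{\mathbf E\,\sigma(A(\gamma))}{R!\,C!},\qquad
\alpha(R,C)=\frac{N^N}{N!}\min\Big\{\frac{R!}{R^R},\frac{C!}{C^C}\Big\}.$$

**Theorem** (Barvinok [1], Theorem 1.4 and §1.3).

**(a)** $T'\le T\le\alpha(R,C)\,T'$.

**(b)** A randomized algorithm computes $T'$ within relative error $\epsilon$, with probability at least $3/4$, in time polynomial in $N$ and $1/\epsilon$ in the unit cost model.

Zero weights, which [1] replaces by small positive ones, are allowed throughout.

## 2. Previous proofs and what is new

Barvinok expresses $T$ as an expected permanent and scales the random matrix to a doubly stochastic one. He then applies two substantial theorems: the Egorychev–Falikman theorem (van der Waerden's conjecture), and an extension of Bregman's theorem due to Soules and Samorodnitsky. For (b), he truncates a log-concave integral and estimates a Lipschitz constant.

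The simplest route to (a) that I know in the later literature uses Gurvits's capacity method [2], streamlined by Laurent and Schrijver [3]. That method repeatedly differentiates in a variable and then sets the variable to zero. It needs a limit argument or case analysis to preserve zero-freeness, and a univariate extremal lemma to control the loss. General exponents are reached by splitting variables. In particular, the coefficient inequality (5) below is known from Gurvits's work [4], and Gurvits and Leake [5] give a general theory of capacity-preserving operators. The bounds of Brändén, Leake and Pak [6] for contingency tables concern a different, deterministic estimator.

The contribution here is the proof, which makes three simplifications.

1. **A shorter induction.** Lemma 2 compares the polynomial at two explicit points and applies AM–GM. The induction only differentiates and never eliminates a variable, so all coefficients stay positive and no degenerate cases arise. It needs no specialization argument, univariate extremal lemma or splitting of variables. To my knowledge, this way of doing the induction is new.
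2. **No Bregman theorem.** Viewed as a bound on a coefficient, Barvinok's upper bound takes one line.
3. **No truncation or Lipschitz estimates.** An exact volume formula replaces them. This makes explicit Barvinok's remark that his algorithm can be viewed as a volume computation.

The exponential variables are Barvinok's idea, and induction on derivatives is Gurvits's. Lemma 1 is classical, combining the Gauss–Lucas argument with Gårding's argument for hyperbolic polynomials. The comparison point in Lemma 2 is one step of Sinkhorn's iteration, which Gurvits also studied for polynomials. Variational formulas like (1) go back to Marshall and Olkin. All attributions are from memory.

Part (a) uses no cited result. Part (b) calls two general-purpose algorithms, for volume and for matrix scaling, where [1] calls algorithms for log-concave integration and matrix scaling.

## 3. Differentiating an inequality

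Let $p(y_1,\dots,y_n)$ be a product of linear forms, all of whose coefficients are strictly positive. In both lemmas, $q$ is $p$ or an iterated partial derivative of $p$, and has degree $d\ge1$. Thus $q$ is homogeneous and contains every monomial of degree $d$ with a positive coefficient.

**Lemma 1.** *If $y>0$, $x\ge0$ and $\nabla q(y)\cdot(x-y)=0$, then $q(x)\le q(y)$.*

*Proof.* First, $q(z)\ne0$ whenever all coordinates of $z$ lie in the open upper half-plane. This is clear for $p$, and it passes from $q$ to $\partial_jq$. Indeed, with the other coordinates fixed, $q$ has degree $d$ in $z_j$, and its roots $\rho_k$ satisfy $\operatorname{Im}\rho_k\le0$. Hence
$$\frac{\partial_jq(z)}{q(z)}=\sum_{k=1}^d\frac1{z_j-\rho_k}$$
has negative imaginary part.

Put $v=x-y$. The real polynomial $t\mapsto q(ty+v)$ has no root in the upper half-plane, so its roots $-\lambda_1,\dots,-\lambda_d$ are real. By homogeneity,
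$$q(y+sv)=q(y)\prod_{k=1}^d(1+\lambda_ks).$$
The left side is positive for $0\le s<1$, so every $1+\lambda_k\ge0$. Its derivative at $s=0$ vanishes, so $\sum\lambda_k=0$. Set $s=1$ and apply AM–GM. ∎

For $\beta\in\mathbb Z_{\ge0}^n$, define the normalized monomial
$$M_\beta(y)=\frac{|\beta|^{|\beta|}}{\beta^\beta}\,y^\beta .$$
Then $M_0=1$, and AM–GM says that
$$M_\beta(y)\le(y_1+\dots+y_n)^{|\beta|}\qquad(y\ge0).\tag{2}$$
From now on, inequalities between polynomials are meant pointwise on $\mathbb R^n_{\ge0}$.

**Lemma 2.** *Let $|\beta|=d$, $\beta_j\ge1$, $\beta'=\beta-e_j$ and $\kappa\ge0$. Then*
$$q\ge\kappa M_\beta\quad\Longrightarrow\quad\partial_jq\ge d\kappa M_{\beta'}.$$

*Proof.* By continuity, it suffices to check the conclusion at a point $y>0$. Define $a>0$ and $x\ge0$ by
$$a_k=\frac{\partial_kq(y)}{d\,q(y)},\qquad x_k=\frac{\beta_k}{d\,a_k}.$$
Euler's identity gives $a\cdot y=1$, and plainly $a\cdot x=1$. So $q(y)\ge q(x)$ by Lemma 1. Since $M_\beta(x)=a^{-\beta}$,
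$$\partial_jq(y)=d\,a_j\,q(y)\ \ge\ d\,a_j\,q(x)\ \ge\ d\kappa\,a^{-\beta'}\ \ge\ d\kappa\,M_{\beta'}(y).$$
The last step is (2) for $\beta'$ at the point $(a_1y_1,\dots,a_ny_n)$, whose coordinates sum to $1$. ∎

**Corollary 3.** *Let $p$ be a product of $N=|C|$ linear forms with nonnegative coefficients. If $\kappa\geq 0$ and $p\ge\kappa M_C$, then $\partial_1^{c_1}\cdots\partial_n^{c_n}p\ge N!\,\kappa$.*

*Proof.* Adding $t>0$ to every coefficient of every form preserves the hypothesis. Apply Lemma 2 $N$ times and let $t\to0$. ∎

## 4. Proof of part (a)

For $\gamma\ge0$, put $A=A(\gamma)$ and
$$p(y)=\prod_{i=1}^m\Big(\sum_{j=1}^n w_{ij}\gamma_{ij}y_j\Big)^{r_i},\qquad P=\partial_1^{c_1}\cdots\partial_n^{c_n}p.$$
Thus $P/C!$ is the coefficient of $y^C$ in $p$. The multinomial theorem and $\mathbf E\gamma_{ij}^k=k!$ give
$$P=R!\,C!\sum_D W^D\frac{\gamma^D}{D!},\qquad \mathbf EP=R!\,C!\,T.\tag{3}$$

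Next,
$$\sigma(A)=\inf_{v>0}\frac{\prod_k(Av)_k}{\prod_l v_l}=C^C\inf_{y>0}\frac{p(y)}{y^C}.\tag{4}$$
The first equality comes from taking the infimum over $u$ in (1), using AM–GM. For the second, let $y_j$ be the sum of the $v_l$ in the $j$th column block. The numerator is then $p(y)$. For fixed $y$, the largest value of the denominator is $y^C/C^C$, again by AM–GM.

By (4), $p\ge\sigma(A)N^{-N}M_C$, so Corollary 3 bounds $P$ from below. On the other hand, $p$ dominates its own term $(P/C!)\,y^C$, so (4) bounds $P$ from above. Together,
$$\frac{N!}{N^N}\,\sigma(A)\ \le\ P\ \le\ \frac{C!}{C^C}\,\sigma(A).\tag{5}$$
Taking expectations and using (3),
$$T'\le T\le\frac{N^N}{N!}\,\frac{C!}{C^C}\,T'.$$
By (1), $\sigma(A^{\mathsf T})=\sigma(A)$. Hence exchanging rows and columns changes neither $T$ nor $T'$, and the upper bound also holds with $R$ in place of $C$. ∎

**Remark.** We have $P=\operatorname{per}A$. Indeed, the coefficient of $y^C$ is a sum over assignments of the $N$ rows to column blocks, with $c_j$ rows assigned to block $j$, and each assignment comes from exactly $C!$ permutations. So (3), which holds for all real weights, also proves Theorem 1.2 of [1]. For $R=C=(1,\dots,1)$, the left half of (5) proves van der Waerden's inequality.

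## 5. Proof of part (b)

### An exact volume formula

Let $\sigma_1=\sigma(A(\mathbf 1))$, where $\mathbf 1$ is the all-ones matrix. By (1), $\sigma(A(\gamma))^{1/N}$ is an infimum of linear functions of $\gamma$ with nonnegative coefficients. It is therefore concave, upper semicontinuous, nondecreasing and homogeneous of degree one on $\gamma\ge0$.

If $\sigma_1=0$, it follows that $T'=0$. Otherwise put
$$g(\gamma)=\big(\sigma(A(\gamma))/\sigma_1\big)^{1/N},$$
so that $\min\gamma_{ij}\le g(\gamma)\le\max\gamma_{ij}$. Consider the convex body
$$K=\big\{(\gamma,t)\in\mathbb R_{\ge0}^{mn}\times\mathbb R_{\ge0}^N:\ |\gamma|\le1,\ \max_k t_k\le g(\gamma)\big\}.$$
Its dimension is $mn+N\le N^2+N$, and it lies between two explicit cubes:
$$\Big[\frac1{2mn},\frac1{mn}\Big]^{mn}\times\Big[0,\frac1{2mn}\Big]^N\subseteq K\subseteq[0,1]^{mn+N}.\tag{6}$$
Writing $e^{-|\gamma|}=\int_{|\gamma|}^\infty e^{-s}\,ds$ and using homogeneity,
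$$\mathbf E\,g^N=\int_0^\infty e^{-s}\int_{\gamma\ge0,\ |\gamma|\le s}g(\gamma)^N\,d\gamma\,ds
=\operatorname{vol}(K)\int_0^\infty e^{-s}s^{mn+N}\,ds.$$
Therefore
$$T'=\frac{N!\,(mn+N)!}{N^N\,R!\,C!}\;\sigma_1\operatorname{vol}(K).\tag{7}$$

### The algorithm

We use the following two published algorithms.

**Volume** (Dyer, Frieze and Kannan [7]). Suppose a convex body in $\mathbb R^k$ contains a given ball of radius $\rho$ and lies in a given ball of radius $\rho'$. Suppose also that it has a weak membership oracle, meaning one that may err only within a requested distance of the boundary. Then its volume can be found within relative error $\epsilon$, with probability at least $3/4$. The numbers of operations, oracle calls and requested digits of accuracy are polynomial in $k$, $1/\epsilon$ and $\log(\rho'/\rho)$.

**Scaling** (Linial, Samorodnitsky and Wigderson [8]). For a nonnegative $N\times N$ matrix $A$, one can compute $\sigma(A)$ within relative error $\delta$ in $\operatorname{poly}(N,\log(1/\delta))$ operations. This is the subroutine used in [1]. The note below derives this formulation from the one in [8].

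Compute $\sigma_1$ by scaling, and output $0$ if it vanishes. Otherwise, test membership in $K$ by checking the linear constraints exactly and evaluating $g(\gamma)\le1$ within additive error $\delta$. A wrong answer requires $|\max_k t_k-g(\gamma)|\le\delta$, which puts the point within $\sqrt N\,\delta$ of the boundary. This is a weak membership oracle.

By (6), the volume algorithm approximates $\operatorname{vol}(K)$ in time polynomial in $N$ and $1/\epsilon$. Computing $\sigma_1$ and $\operatorname{vol}(K)$ within relative error $\epsilon/3$ each, for $0<\epsilon<1$, and substituting in (7) proves (b). ∎

### Note on the scaling subroutine

If $\operatorname{per}A=0$, which a bipartite matching test detects, then $\sigma(A)=0$ by (5). Otherwise [8] finds, in $\operatorname{poly}(N,\log(1/\delta))$ operations, positive diagonal matrices $U,V$ such that $B=UAV$ has row sums $1$ and column sums with total absolute deviation from $1$ at most $\delta<1$. By (1), $\sigma(B)=\det(UV)\,\sigma(A)$, so it suffices to check that
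$$(1-\delta)^N\le\sigma(B)\le1.$$

For the upper bound, take $u=v=(1,\dots,1)$ in (1). For the lower bound, any row set $I$ and column set $J$ with $h=|I|+|J|-N\ge1$ satisfy
$$\sum_{k\in I,\ l\in J}b_{kl}\ge h-\delta\ge(1-\delta)h.$$
This is the max-flow min-cut condition for $B\ge(1-\delta)B'$ with $B'$ doubly stochastic. Since $\sigma(B')=1$ by §1, monotonicity and homogeneity give the bound.
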